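\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Sch}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[The optimal weight for cubic NLS systems]{The optimal weight for small data global existence for cubic nonlinear Schr\"odinger systems without coercive conserved quantity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Masaki proved global existence and asymptotics for data small in $H^{0,1}$ for a class of one-dimensional cubic Schr\"odinger systems without coercive conserved quantity. In this article, we determine how much spatial decay this theorem requires. It holds for data small in $L^2\cap\langle x\rangle^{-\delta}L^1$ for any $\delta>0$, hence in $H^{0,s}$ for any $s>1/2$, and for every system whose ODE system is stable. It is false at the endpoint: for an open set of systems meeting Masaki's class, there are Schwartz data, arbitrarily small in $L^1\cap H^{0,1/2}$, which blow up in finite time. Moreover, the decay estimate fails at the endpoint for every real system without coercive conserved mass.
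\end{abstract}
\maketitle

\section{Introduction}

The subject of this article is the Cauchy problem
\begin{equation}\label{NLS}
(i\partial_t+\partial_x^2)u=F(u),\qquad u(0)=u_0,
\end{equation}
for $u:\R\times\R\to\C^N$, where $F_j(u)=\sum c_{jklm}u_k\ol{u_l}u_m$. The main example is the two-component nonlinearity $F=F_\lambda$, $\lambda\in\R^{12}$, given by
\begin{align*}
F_1&=\lambda_1|u_1|^2u_1+\lambda_2|u_1|^2u_2+\lambda_3u_1^2\ol{u_2}+\lambda_4|u_2|^2u_1+\lambda_5u_2^2\ol{u_1}+\lambda_6|u_2|^2u_2,\\
F_2&=\lambda_7|u_1|^2u_1+\lambda_8|u_1|^2u_2+\lambda_9u_1^2\ol{u_2}+\lambda_{10}|u_2|^2u_1+\lambda_{11}u_2^2\ol{u_1}+\lambda_{12}|u_2|^2u_2.
\end{align*}
We ask how fast small data must decay in order that the solution be global and follow the ODE system
\begin{equation}\label{ODE}
i\tfrac{d}{d\tau}A=F(A).
\end{equation}

Let $\|f\|_{H^{0,s}}=\|\langle x\rangle^sf\|_{L^2}$. For the single equation with $F=\pm|u|^2u$, Ozawa \cite{Oz} constructed modified wave operators, and Hayashi and Naumkin \cite{HN} proved modified scattering for data small in $H^s\cap H^{0,s}$, $s>1/2$. For systems, the usual hypothesis is the following one, or its dissipative version with $\le0$ (see \cite{KS,LS}):
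\begin{itemize}
\item[(H0)] $\Im({}^t\ol a\,\mathscr HF(a))=0$ for all $a\in\C^N$, with a positive Hermitian matrix $\mathscr H$.
\end{itemize}
It provides a coercive conserved mass, so that all $L^2$ solutions are global.

Masaki \cite{M} found a class in which this hypothesis is not needed. With
\[
\mathscr A=\begin{bmatrix}
\lambda_2-\lambda_3&-\lambda_1+\lambda_8-\lambda_9&-\lambda_7\\
\lambda_5&-\lambda_3+\lambda_{11}&-\lambda_9\\
\lambda_6&-\lambda_4+\lambda_5+\lambda_{12}&-\lambda_{10}+\lambda_{11}
\end{bmatrix},
\]
his condition on $F_\lambda$ reads:
\begin{itemize}
\item[(M)] $\mathscr A^2\Gamma=-k^2\Gamma$ for some $k>0$ and some $\Gamma\in\R^3$ with $\Gamma_1\Gamma_3>\Gamma_2^2$.
\end{itemize}
Under (M), the system \eqref{ODE} conserves a quartic quantity equivalent to $|A|^4$. He deduced that data small in $H^{0,1}$ give global solutions, which decay like $t^{-1/2}$ and are asymptotically described by \eqref{ODE}. Masaki, Segata and Uriya \cite{MSU} obtained the same conclusion, again in $H^{0,1}$, for two further classes with bounded ODE solutions. When \eqref{ODE} has growing solutions, small solutions may blow up \cite{Ki} or grow polynomially \cite{MSU2}. For the system of \cite{MSU2}, blowup from data small in $H^1$ is also known \cite{G}. To our knowledge, no blowup solution of any size was known under (M).

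\subsection{Main results}
We use only the following property of the nonlinearity.

\begin{assumption}\label{A}
There is $K\ge1$ such that every solution of \eqref{ODE} exists for $\tau\ge0$ and satisfies $|A(\tau)|\le K|A(0)|$ there.
\end{assumption}

It holds under (H0), under its dissipative version, under (M), and for the classes of \cite{MSU}. We write $\|\cdot\|_p$ for the $L^p$ norm. For $0<\delta\le1$, let
\[
\|f\|_{\mathcal X^\delta}=\|f\|_2+\|f\|_1+\sup_{h>0}h^{-\delta}\|\min(1,h|x|)f\|_1 .
\]
Then $\|f\|_{\mathcal X^\delta}\le\|f\|_2+2\|\langle x\rangle^\delta f\|_1$. By the Cauchy--Schwarz inequality, $H^{0,s}$ embeds in $\mathcal X^{s-1/2}$ for $1/2<s\le1$.

\begin{theorem}\label{T1}
Under Assumption \ref{A}, there are $c,C>0$, depending only on $F$, with the following property. If $0<\delta\le1$ and $\eps:=\|u_0\|_{\mathcal X^\delta}\le c\sqrt\delta$, then the solution of \eqref{NLS} exists for all $t\ge0$, and
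\begin{equation}\label{decay}
\|u(t)\|_2\le C\|u_0\|_2,\qquad \|u(t)\|_\infty\le C\eps t^{-1/2}.
\end{equation}
There is a family $A(\tau,\xi)$ of solutions of \eqref{ODE}, with $A(0,\cdot)$ continuous and of norm at most $C\eps$ in $L^2\cap L^\infty$, such that $u_{\rm ap}=(2it)^{-1/2}e^{ix^2/4t}A(\frac12\log t,\frac x{2t})$ satisfies
\[
\|u(t)-u_{\rm ap}(t)\|_\infty\le C\eps t^{-\frac12-\frac\delta2+C\eps^2}\quad(t\ge1),\qquad
\lim_{t\to\infty}\|u(t)-u_{\rm ap}(t)\|_2=0.
\]
If in addition $u_0\in H^{0,s}$ with $s=\delta+\frac12\le1$, then for $t\ge1$ and $2\le p\le\infty$,
\begin{equation}\label{rate}
\|u(t)-u_{\rm ap}(t)\|_p\lesssim_s\|u_0\|_{H^{0,s}}\,t^{-\frac s2-\frac14+\frac1{2p}+C\eps^2}.
\end{equation}
\end{theorem}

For real coefficients, negative times follow by complex conjugation. The case $s=1$ thus contains the global existence and asymptotics theorems of \cite{M,MSU}, with the same error rate. The theorem also covers data such as $\eps\sum_{j\ge1}j^{-2}2^{-\delta j}f(x-2^j)$, $f\in C_c^\infty$, which need not lie in $H^{0,s}$ for any $s>\delta$.

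The next two theorems show that neither $\delta=0$ nor $s=1/2$ can be allowed. Both concern data satisfying
\begin{equation}\label{small}
u_0\in\Sch(\R),\qquad \|u_0\|_1+\|u_0\|_{H^{0,1/2}}+\|u_0\|_{H^k}\le\eps .
\end{equation}

\begin{theorem}\label{T2}
There is an open set $\mathcal O\subset\R^{12}$, containing coefficients which satisfy {\rm(M)}, with the following property. For every $\lambda\in\mathcal O$, $\eps>0$ and $k\in\mathbb N$, there is $u_0$ as in \eqref{small} whose solution, for $F=F_\lambda$, has a finite lifespan $T>0$ and satisfies $\|u(t)\|_2\gtrsim(T-t)^{-1/4}$.
\end{theorem}

\begin{theorem}\label{T3}
Suppose that $F$ has real coefficients and does not satisfy {\rm(H0)}. For all $\eps,\kappa>0$ and $k\in\mathbb N$, there is $u_0$ as in \eqref{small} whose solution satisfies $t^{1/2}\|u(t)\|_\infty\ge\kappa$ at some time $t\ge1$ of its lifespan.
\end{theorem}

Consequently, small data global existence in $H^{0,s}$ holds throughout the class (M) if and only if $s>1/2$, and the smallness hypothesis of \cite{M} cannot be removed.

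\begin{remark}
We do not prove finite time blowup for every system that satisfies (M) but not (H0). For the model $F=(|u_2|^2u_2,|u_1|^2u_1)$ of \cite{M}, for instance, our negative result is Theorem \ref{T3} only.
\end{remark}

\subsection{Amplification at the critical weight}
Put $L(a)=(\partial F_j/\partial u_k)(a)$, a matrix of Wirtinger derivatives. A wave of much higher frequency than a given solution acts on that solution as the potential $L$. Such interactions are familiar from weakly nonlinear geometric optics \cite{CDS}. A concentrated wave of $L^1$ norm $\eta$ produces a potential of size $\eta^2/t$. If its frequencies span a factor $e^{2\sigma/\eta^2}$, it multiplies the solution by a matrix close to $e^{-i\sigma L(a)}$ and then leaves. Its cost in the critical norms tends to zero with $\eta$. We will deduce that the closure of a class of blowup data is invariant under $e^{i\sigma L(a)}$, and we will construct systems with blowup solutions for which this matrix tends to zero.

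The comparison with backward solutions of \eqref{ODE} in Section \ref{S2} is adapted from \cite[Section 3]{M}, where it is attributed to Hayashi, Li and Naumkin. We use it inside the bootstrap, in place of a conserved quantity. Solving backward from the blowup time is a standard method; see \cite{BW}. Self-similar profiles bifurcating from a soliton were constructed for slightly supercritical single equations in \cite{BMR}.

Sections \ref{S2} and \ref{S3} contain the proof of Theorem \ref{T1}. The invariance property is established in Section \ref{S4}, and blowup solutions are constructed in Section \ref{S5}. Theorems \ref{T2} and \ref{T3} are proved in Section \ref{S6}.

\section{Global existence}\label{S2}

\subsection{Notations}
Let $U(t)=e^{it\partial_x^2}=M(t)D(t)\mathcal FM(t)$, where $M(t)=e^{ix^2/4t}$ and $D(t)f=(2it)^{-1/2}f(\cdot/2t)$. Let $J=x+2it\partial_x=M(2it\partial_x)M^{-1}$ and $\Delta_hf=f(\cdot+h)-f$. We fix an even $\chi\in C_c^\infty((-3,3);[0,1])$ equal to $1$ on $[-2,2]$, and put $\Pi_R=\chi(-i\partial/R)$.

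\subsection{Local well-posedness}
By the standard theory \cite{C,T}, each $u_0\in L^2$ gives a unique maximal solution in $C_tL^2\cap L^4_{t,\rm loc}L^\infty$. It exists for a time at least $c\|u_0\|_2^{-4}$, during which these norms are $O(\|u_0\|_2)$. For $Z=\partial_x$ or $Z=J$, the Gagliardo--Nirenberg inequality gives $\|Z^kF(u)\|_2\le C_k\|u\|_\infty^2\|Z^ku\|_2$. Hence
\begin{equation}\label{energy}
\|Z^ku(t)\|_2\le\exp\Big(C_k\Big|\int_s^t\|u\|_\infty^2\Big|\Big)\|Z^ku(s)\|_2\qquad(k\ge0).
\end{equation}
The $L^2$ distance of two solutions obeys the analogous bound. Thus a solution can be continued while $\int\|u\|_\infty^2$ is finite, and Schwartz data remain in $\Sch$.

\subsection{New variables}
Define $v$ by $u=M(t)D(t)v$, and let $w=\mathcal FU(-t)u$. Then $v=U(-\frac1{4t})w$, $\|v\|_\infty^2=2t\|u\|_\infty^2$, and
\begin{equation}\label{vw}
i\partial_tv+\tfrac1{4t^2}\partial_\xi^2v=\tfrac1{2t}F(v),\qquad
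i\partial_tw=\tfrac1{2t}U(\tfrac1{4t})F(v)=\tfrac1{2t}(F(w)+r),
\end{equation}
where $r=(U(\frac1{4t})-1)F(v)+F(v)-F(w)$. Since $|\Delta_hF(v)|\lesssim\|v\|_\infty^2|\Delta_hv|$, we have
\begin{equation}\label{galilei}
\|\Delta_hw(t)\|_2\le\exp\Big(C\Big|\int_s^t\|u\|_\infty^2\Big|\Big)\|\Delta_hw(s)\|_2 .
\end{equation}

Fix an even $\theta\in C_c^\infty((-1,1))$ with $\sum_{k\in\mathbb Z}\theta(\cdot-k)=1$, and set
\[
\|f\|_{(t)}=\sum_{k\in\mathbb Z}\|\theta(-it^{-1/2}\partial-k)f\|_\infty .
\]
This is a rescaled norm of the modulation space $M^{\infty,1}$; cf.\ \cite{BGOR}. For a norm $\|\cdot\|_E$, write $[f]_E=\sup_{h\ne0}|h|^{-\delta}\|\Delta_hf\|_E$.

\begin{lemma}\label{Lmod}
The following hold uniformly in $0<s\le t$, $R>0$ and $0<\delta\le1$.
\begin{itemize}
\item[(i)] $\|f\|_\infty\le\|f\|_{(t)}\lesssim\min(\|f\|_{(s)},\|\hat f\|_1)$, $\|fg\|_{(t)}\lesssim\|f\|_{(t)}\|g\|_{(t)}$, and $\|U(\pm\frac1{4t})f\|_{(t)}\lesssim\|f\|_{(t)}$.
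\item[(ii)] If $\|\cdot\|_E$ is $\|\cdot\|_{(t)}$ or $\|\cdot\|_2$, then
\[
\|(1-\Pi_R)f\|_E\lesssim R^{-\delta}[f]_E,\qquad\|(U(\pm\tfrac1{4t})-1)f\|_E\lesssim t^{-\delta/2}[f]_E .
\]
\end{itemize}
\end{lemma}

\begin{proof}
By scaling, let $t=1$. If $f$ has spectrum in an interval of bounded length, then $\|f\|_{(1)}\lesssim\|f\|_\infty$. On such a function, $U(\pm\frac14)$ acts as a convolution with a kernel of bounded $L^1$ norm, by Galilean invariance. Decomposing $f$ and $g$ gives (i).

The operators $1-\Pi_R$ and $(U(\pm\frac14)-1)\Pi_1$ have the form $f\mapsto\int k(h)\Delta_hf\,dh$, with Schwartz kernels at scales $1/R$ and $1$, respectively. Together with the boundedness of $U(\pm\frac14)$, this gives (ii).
\end{proof}

\subsection{Bootstrap argument}

\begin{proposition}\label{Pglobal}
Under the hypotheses of Theorem \ref{T1}, the solution is global and satisfies \eqref{decay}.
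\end{proposition}

\begin{proof}
Assume first that $u_0\in\Sch$. Put $X(t)=\|w(t)\|_{(t)}$ and $Y(t)=[w(t)]_{(t)}$. These also control the corresponding norms of $v(t)$. Let $t\Theta(t)$ be the supremum of $\|fg\|_{(t)}$, where $f,g$ run over the components of translates of $v(t)$ and their conjugates.

Each term of $F(v)$, or of $\Delta_hF(v)$, is such a product $fg$ times a component of $v$, or of $\Delta_hv$, possibly conjugated. Moreover $\|\hat u_0\|_{(t)}+[\hat u_0]_{(t)}\lesssim\eps$. So \eqref{vw} and Lemma \ref{Lmod}(i) give
\begin{equation}\label{XY}
X(t)+Y(t)\lesssim\eps+\int_0^t\Theta\,(X+Y)\,ds .
\end{equation}

\emph{Step 1: $t\le1$.} We have $\|\Pi_R(fg)\|_{(t)}\lesssim R^{1/2}\|fg\|_2\lesssim R^{1/2}t^{1/2}\|u\|_2\|u\|_\infty$ and $[fg]_{(t)}\lesssim XY$. Taking $R=t^{-1/4}$, we obtain
\[
\Theta(t)\lesssim t^{-5/8}\|u\|_2\|u\|_\infty+t^{-1+\delta/4}XY .
\]
The first term has integral $O(\eps^2)$ on $[0,1]$, because $\|u\|_{L^4L^\infty}\lesssim\eps$. In particular $\Theta$ is integrable, since $X$ and $Y$ are bounded for a Schwartz solution. As long as $\int_0^t\Theta\le1$, \eqref{XY} gives $X+Y\lesssim\eps$, and then $\int_0^t\Theta\lesssim\eps^2/\delta\le c^2$. For small $c$, it follows that $X+Y\lesssim\eps$ on $(0,1]$.

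\emph{Step 2: $t\ge1$.} Suppose that $X\le K_1\eps$ on $[1,T]$, where $K_1\ge1$. Put $\gamma=C_0K_1^2\eps^2$, with a large constant $C_0$ depending only on $F$. Once $K_1$ is fixed, we take $c$ so small that $\gamma\le\delta/(8K)$. The implicit constants below are independent of $K_1$.

As $\Theta\lesssim X^2/t$, \eqref{XY} gives $Y\lesssim\eps t^\gamma$. Note that
\begin{equation}\label{Fdiff}
[F(v)]_{(t)}\lesssim X^2Y,\qquad[F(v)]_{L^2}\lesssim XY\|w\|_2 .
\end{equation}
In the second bound, $\Delta_hv$ is measured in $L^\infty$ and another factor in $L^2$. Lemma \ref{Lmod}(ii) now yields, on $[1,T]$,
\begin{equation}\label{rest}
\|v-w\|_\infty\lesssim\eps t^{-\frac\delta2+\gamma},\qquad
\|r\|_\infty\le\gamma\eps t^{-\frac\delta2+\gamma},\qquad
\|r\|_2\le\gamma t^{-\frac\delta2+\gamma}\|w\|_2 .
\end{equation}

Let $\alpha(\tau)=w(e^{2\tau})$ and $\tau_*=\frac12\log T$, so that $i\alpha'=F(\alpha)+r(e^{2\tau})$. For each $\xi$, let $A^T$ solve \eqref{ODE} with $A^T(\tau_*)=\alpha(\tau_*)$. The map $F$ is $\gamma$-Lipschitz on the ball of radius $(K_1+1)\eps$. Hence, backward in time and while $|A^T-\alpha|\le\eps$,
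\begin{equation}\label{shadow}
|A^T(\tau)-\alpha(\tau)|\le\int_\tau^{\tau_*}e^{\gamma(\sigma-\tau)}|r(e^{2\sigma})|\,d\sigma
\le\frac{\gamma\eps}{\delta-3\gamma}e^{-(\delta-2\gamma)\tau}\le\frac{\eps}{5K}.
\end{equation}
Thus \eqref{shadow} holds down to $\tau=0$. Assumption \ref{A} gives the pointwise bound $|w(T)|\le K|A^T(0)|$. By \eqref{rest} and \eqref{shadow},
\[
\|w(T)\|_\infty\lesssim\eps,\qquad\|w(T)\|_2\le K\|w(1)\|_2+\tfrac15\sup_{[1,T]}\|w\|_2 .
\]
Splitting $w(T)$ with $\Pi_{\sqrt T}$, we find
\[
X(T)\lesssim\|w(T)\|_\infty+T^{-\delta/2}Y(T)\lesssim\eps .
\]
Since $X$ is continuous, a sufficiently large $K_1$ closes the bootstrap. This proves global existence and \eqref{decay}.

\emph{Step 3: general data.} Truncation and mollification give Schwartz data which converge to $u_0$ in $L^2$ and have $\mathcal X^\delta$ norm $O(\eps)$. By \eqref{decay}, their solutions converge in $L^2$, locally uniformly in time, to the solution with data $u_0$. After multiplying $\eps$ by an absolute constant, the bounds \eqref{decay} and \eqref{rest} pass to the limit. So do the bounds for $\|w\|_\infty$, for $[F(v)]_{L^2}$, and for the H\"older norms of $w$ and $r$ in $\xi$. In particular $w$ and $r$ are jointly continuous for $t\ge1$, and \eqref{shadow} remains valid.
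\end{proof}

\section{Asymptotic behavior}\label{S3}

\begin{proof}[Proof of Theorem \ref{T1}]
For $T'>T$, we have $|A^{T'}(0)-A^T(0)|\le e^{\gamma\tau_*}|A^{T'}(\tau_*)-\alpha(\tau_*)|$. By \eqref{rest} and \eqref{shadow}, this is $O(\eps e^{-(\delta-3\gamma)\tau_*})$ in $L^2\cap L^\infty$. Hence $A^T$ converges to a continuous family $A$ of solutions of \eqref{ODE}, and for $p=2,\infty$,
\begin{equation}\label{limit}
\|A(\tau)-\alpha(\tau)\|_p\le\int_\tau^\infty e^{\gamma(\sigma-\tau)}\|r(e^{2\sigma})\|_p\,d\sigma\lesssim\eps e^{-(\delta-2\gamma)\tau}.
\end{equation}
Since $u-u_{\rm ap}=M(t)D(t)(v-A(\frac12\log t))$, the $L^\infty$ estimate follows from \eqref{rest} and \eqref{limit}.

By \eqref{vw} and \eqref{Fdiff}, $[w(t)-w(1)]_{L^2}\lesssim\eps^3\int_1^ts^{\gamma-1}ds\lesssim\eps t^\gamma$. Lemma \ref{Lmod}(ii) therefore gives
\[
\|v(t)-w(t)\|_2\lesssim\|(U(-\tfrac1{4t})-1)w(1)\|_2+\eps t^{-\frac\delta2+\gamma}\longrightarrow0 .
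\]
This proves the convergence in $L^2$.

Finally, let $u_0\in H^{0,s}$. Then \eqref{galilei} gives $\|\Delta_hw(t)\|_2\lesssim|h|^st^{C\eps^2}\|u_0\|_{H^{0,s}}$. By Lemma \ref{Lmod}(ii) with exponent $s$, both $\|v-w\|_2$ and $\|r\|_2$ are $O(t^{-s/2+C\eps^2}\|u_0\|_{H^{0,s}})$. Inserting this into \eqref{limit} proves \eqref{rate} for $p=2$. The other values of $p$ follow by interpolation with $p=\infty$.
\end{proof}

\section{Amplification by a concentrated wave}\label{S4}

In this section $F$ is an arbitrary nonlinearity as in \eqref{NLS}. Put $L'(a)=(\partial F_j/\partial\ol{u_k})(a)$. For $c\in\C$, we have $L(ca)=|c|^2L(a)$ and $L'(ca)=c^2L'(a)$. We use the scale-critical norm
\[
\|f\|_B=\int_0^\infty h^{-3/2}\|\Delta_h\hat f\|_2\,dh .
\]
Since $|e^{-ihx}-1|\gtrsim1$ for $\frac12\le h|x|\le2$, it dominates $\sum_{j\in\mathbb Z}2^{j/2}\|f\|_{L^2(2^j\le|x|\le2^{j+1})}$. Also $\|\Delta_h\hat f\|_2\le\min(h\|xf\|_2,2\|f\|_2)$. Therefore
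\begin{equation}\label{B}
\|f\|_1+\||x|^{1/2}f\|_2\lesssim\|f\|_B\lesssim\|f\|_2^{1/2}\|xf\|_2^{1/2}.
\end{equation}

We call a solution $u\in C([0,1);\Sch)$ \emph{admissible} if the following hold.
\begin{itemize}
\item[(a)] $\|u(t)\|_\infty\lesssim(1-t)^{-1/2}$, and each seminorm $\|x^j\partial_x^ku(t)\|_\infty$ is bounded by a constant times a power of $(1-t)^{-1}$.
\item[(b)] For some $R$, $\sup_{|x|\ge R}|x^j\partial_x^ku(t,x)|=O((1-t)^m)$ for all $j,k,m$.
\end{itemize}
A solution in $C([0,1];\Sch)$ with $u(1)$ compactly supported is admissible. Indeed, by the equation every $\partial_t^ju(1)$ is supported in the support of $u(1)$, and Taylor's formula gives (b).

Let $\mathfrak m(u)=\sup_{1/2\le t<1}\|u(t)\|_\infty$. For $0<\kappa<\infty$, let $\mathcal B_\kappa$ be the closure in the norm of $B$ of the set of initial data of admissible solutions with $\mathfrak m(u)>\kappa$. Define $\mathcal B_\infty$ in the same way, with the condition $\mathfrak m(u)=\infty$.

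\begin{proposition}\label{Pgate}
For all $a\in\C^N$, $\sigma\ge0$ and $0<\kappa\le\infty$, we have $e^{i\sigma L(a)}\mathcal B_\kappa\subset\mathcal B_\kappa$.
\end{proposition}

\subsection{Correction of approximate solutions}
Consider a family of functions on $[t_n,1)\times\R$, where $t_n\ge0$ and $n$ runs over a set of positive integers. Put $\nu=n/(1-t)$. We call the family \emph{moderate} if each Schwartz seminorm is $O(\nu^m)$ for some $m$, and \emph{negligible} if each is $O(\nu^{-m})$ for every $m$. The constants must be independent of $n$ and $t$.

\begin{lemma}\label{Lcorr}
Let $g_n\in C^1([t_n,1);\Sch)$ be moderate, and let $E_n=(i\partial_t+\partial_x^2)g_n-F(g_n)$ be negligible. Suppose that $\|g_n(t)\|_\infty^2\le C(1-t)^{-1}+b_n(t)$, with $b_n\ge0$ and $\int b_n\le C$. Then, for some $\nu_0$, there are exact solutions $g_n+e_n$ on $\{t\in[t_n,1):\nu\ge\nu_0\}$ with $e_n$ negligible.
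\end{lemma}

\begin{proof}
We omit the index $n$, and solve backward from $e(t')=0$, where $t'<1$. While $\|e\|_\infty\le1$, the Leibniz rule and the Gagliardo--Nirenberg inequality give, for $Z=\partial_x,J$,
\[
\|Z^k(F(g+e)-F(g))\|_2\lesssim_k(1+\|g\|_\infty^2)\|Z^ke\|_2+\nu^{C_k}\sum_{j<k}\|Z^je\|_2 .
\]
By Gronwall's lemma,
\[
\|Z^ke(t)\|_2\lesssim_k\int_t^{t'}\Big(\frac{1-t}{1-s}\Big)^{C_k}\Big(\|Z^kE\|_2+\nu^{C_k}\sum_{j<k}\|Z^je\|_2\Big)(s)\,ds .
\]
Induction on $k$ shows that these norms are $O(\nu^{-m})$ for all $m$, uniformly in $t'$. They control the Schwartz seminorms. In particular $\|e\|_\infty\le\frac12$ when $\nu$ is large, which closes the bootstrap. We conclude by letting $t'\to1$ along a subsequence, using the Arzel\`a--Ascoli theorem.
\end{proof}

\subsection{Proof of Proposition \ref{Pgate}}
We may assume $|a|=1$. For each small $\sigma>0$ we find a matrix $G_\sigma=I+i\sigma L(a)+O(\sigma^2)$ with the following property: for every admissible $u$, there are admissible $u_n$ such that
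\begin{equation}\label{goal}
\|u_n(0)-G_\sigma u(0)\|_B\to0,\qquad\sup_{1/2\le t<1}\|u_n(t)-u(t)\|_\infty\to0 .
\end{equation}
Then $G_\sigma\mathcal B_\kappa\subset\mathcal B_\kappa$. The proposition follows, because $(G_{\sigma/m})^m\to e^{i\sigma L(a)}$ for every $\sigma>0$.

\emph{Step 1: the concentrated wave.} For large $n$, put
\[
\eta^2=\frac{2\sigma}{\log n},\qquad\psi_n(\xi)=\chi(\xi/n^3)-\chi(\xi/n^2).
\]
Let $z=M(t)D(t)\zeta$ be the solution of \eqref{NLS} with $\zeta(1)=\eta\psi_na$. At $t=1$ we have
\begin{equation}\label{z}
\|U(-t)z\|_B\lesssim\eta,\qquad\|\partial_x^kz\|_2\lesssim\eta n^{3k+3/2},\qquad
\|J^{k+1}z\|_2\lesssim\eta n^{-1-2k}\qquad(k\ge0).
\end{equation}
The first bound uses the dilation invariance of $\int h^{-3/2}\|\Delta_h\cdot\|_2\,dh$. By \eqref{energy} and \eqref{galilei}, these bounds persist backward while $\int_t^1\|z\|_\infty^2\le1$.

The dispersive estimate, \eqref{B} and the Sobolev inequality then give $\|z\|_\infty^2\lesssim\eta^2\min(t^{-1},n^6)$. For small $\sigma$, it follows that $z$ exists on $[0,1]$, satisfies \eqref{z} there, and
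\begin{equation}\label{z2}
\int_0^1\|z\|_\infty^2\,dt\lesssim\sigma,\qquad\|\partial_\xi^k\zeta\|_\infty\lesssim\eta n^{-2k}\quad(k\ge0).
\end{equation}

Let $A$ solve \eqref{ODE} on $[-4\sigma,0]$ with $A(0)=a$, and put $\tau(t)=\frac{\eta^2}2\log t$. Treating $\partial_\xi^2\zeta$ as a source in \eqref{vw}, we obtain from Gronwall's lemma
\begin{equation}\label{z3}
|\zeta(t,\xi)-\eta\psi_n(\xi)A(\tau(t))|\lesssim\eta n^{-4}t^{-1}
\quad\text{if }n^{-4}\le t\le1\text{ and }\psi_n(\xi)\in\{0,1\}.
\end{equation}

Next let $y_k(t)=\max_{j\le k}n^{2j}\sup_{|\xi|\le2n^2}|\partial_\xi^j\zeta(t,\xi)|$. Then $y_k\lesssim_k1$ and $y_k(1)=0$. By \eqref{vw} and \eqref{z2},
\[
y_k(t)\lesssim_k\int_t^1\big(\eta^2s^{-1}y_k+n^{-4}s^{-2}y_{k+2}\big)\,ds .
\]
For $t\ge1/n$, this yields $y_k(t)\lesssim_kn^{-2}\int_t^1y_{k+2}$. By iteration, $y_k=O((n^{-2}(1-t))^m)$ for all $m$. Thus, on $[1/n,1)$, the family $z$ is moderate, and it is negligible in the region $|x|\le n$.

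\emph{Step 2: the interval $[1/n,1)$.} Let $u$ be admissible, and put $\varphi=u(0)$. By (a) and (b), $u$ is moderate, and it is negligible in the region $|x|\ge n$. Every term of $F(u+z)-F(u)-F(z)$ contains both $u$ and $z$, so this expression is negligible.

For large $n$, Lemma \ref{Lcorr} gives a solution $u_n=u+z+e_n$ on $[1/n,1)$ with $e_n$ negligible. It satisfies (a) and (b) there, since $z(1)$ is compactly supported. The second part of \eqref{goal} holds because $\eta\to0$. Moreover, $p:=u_n-z$ satisfies $p(1/n)\to\varphi$ in $\Sch$.

\emph{Step 3: the interval $[0,1/n]$.} Here $(i\partial_t+\partial_x^2)p=F(z+p)-F(z)$. Let $P$ be the norm of $p$ in $L^\infty L^2\cap L^4L^\infty$ on $[t,1/n]$. By the Strichartz estimate and \eqref{z2},
\[
P\lesssim\|p(1/n)\|_2+(\sigma+n^{-1/2}P^2)P .
\]
If $\sigma$ is smaller than a constant depending only on $F$, and $n$ is large, then $P$ stays bounded. Hence $u_n$ extends to an admissible solution, and $\|p\|_{L^2L^\infty}\to0$. By \eqref{energy} and \eqref{z}, $\|xp(0)\|_2$ is bounded, while $\|z(0)\|_B\to0$. In view of \eqref{B}, it remains to prove that $p(0)\to G_\sigma\varphi$ in $L^2$.

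Below, $o(1)$ refers to the norm of $L^1([0,1/n];L^2)$. The terms at least quadratic in $p$ are $o(1)$, so
\[
(i\partial_t+\partial_x^2)p=L(z)p+L'(z)\ol p+o(1).
\]
Let $I_n=[n^{-3},n^{-2}]$ and $\tilde z=\mathbf 1_{I_n}(t)(2it)^{-1/2}e^{ix^2/4t}\eta A(\tau(t))$. The matrix $L(\tilde z)$ does not depend on $x$. Define $G(t)$ by $iG'=L(\tilde z)G$ and $G(1/n)=I$. In the variable $\tau$, this is the equation $i\partial_\tau G=L(A)G$ on $[-3\sigma,-2\sigma]$. Hence $G_\sigma:=G(0)$ is independent of $n$ and equals $I+i\sigma L(a)+O(\sigma^2)$.

Fix $f\in C_c^\infty(\R\setminus\{0\};\C^N)$. We claim that
\begin{equation}\label{claim}
(|z|+|\tilde z|)\,|z-\tilde z|\,|f|=o(1).
\end{equation}
The interval $[0,n^{-4}]$ contributes at most $C\int_0^{n^{-4}}\|z\|_\infty\|z\|_2\,dt\lesssim n^{-1/2}$. For later times, $\psi_n(x/2t)=\mathbf 1_{I_n}(t)$ on the support of $f$, unless $tn^2$ or $tn^3$ lies in a fixed compact subset of $(0,\infty)$. These exceptional times contribute $O(\eta^2)$. By \eqref{z3}, the remaining times contribute $O(\eta^2\int_{n^{-4}}^1n^{-4}t^{-2}dt)=O(\eta^2)$. This proves \eqref{claim}.

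It follows that $d=p-Gf$ satisfies
\[
(i\partial_t+\partial_x^2)d=L(z)d+L'(z)\ol d+L'(\tilde z)\ol{Gf}+o(1).
\]
The third term on the right has the form $\mathbf 1_{I_n}t^{-1}e^{ix^2/2t}\beta(t,x)$. Here $\beta$ is supported in the support of $f$, and $\partial_x^k\beta$ and $t\partial_t\beta$ are bounded on $I_n$. On this interval,
\[
(i\partial_t+\partial_x^2)\big(-2tx^{-2}e^{ix^2/2t}\beta\big)=t^{-1}e^{ix^2/2t}\beta+O(1).
\]
So the Duhamel integral of that term is $O(n^{-2})$ in $L^\infty L^2$. Gronwall's lemma and \eqref{z2} give $\limsup_n\|d(0)\|_2\le C\|\varphi-f\|_2$, with $C$ independent of $f$. Letting $f\to\varphi$ in $L^2$ completes the proof. \qed

\section{Self-similar blowup solutions}\label{S5}

Let $b>0$ and $\rho(t)=\sqrt{2b(1-t)}$. The function
\begin{equation}\label{ss}
u^*(t,x)=\rho(t)^{-1}(1-t)^{-i/(2b)}Q(x/\rho(t))
\end{equation}
solves \eqref{NLS} if
\begin{equation}\label{profile}
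\mathcal P_bQ+F(Q)=0,\qquad\mathcal P_b=1-\partial_y^2-b\Lambda,\quad\Lambda Q=i(yQ)' .
\end{equation}
On the Fourier side, $\mathcal P_b=1+\xi^2+ib\xi\partial_\xi$. Its inverse $R_b=i\int_0^\infty e^{-is\mathcal P_b}ds$ is given by
\[
\widehat{R_bf}(\xi)=i\int_0^\infty e^{-i(s+\xi^2(e^{2bs}-1)/(2b))}\hat f(e^{bs}\xi)\,ds .
\]
For every weight $m\ge0$ which is a nondecreasing function of $|\xi|$, this formula gives
\begin{equation}\label{R1}
\|m\widehat{R_bf}\|_2\le2b^{-1}\|m\hat f\|_2 .
\end{equation}
It also shows that $R_b$ preserves even functions and is strongly continuous on $H^1$ with respect to $b>0$.

Put $R_0=(1-\partial_y^2)^{-1}$. On $\Sch$ we have $R_b=R_0+bR_b\Lambda R_0$. Iterating this identity and using \eqref{R1}, we obtain, for $0<b\le1$,
\begin{equation}\label{R2}
\begin{gathered}
\|(R_b-R_0)f\|_{H^1}\lesssim b\|\langle y\rangle^2f\|_{H^1},\\
\|(R_b-R_0-bR_0\Lambda R_0)f\|_{H^1}\lesssim b^2\|\langle y\rangle^3f\|_{H^1}.
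\end{gathered}
\end{equation}

\subsection{Construction of the profile}
Let $S=\operatorname{sech}y$, $\phi=4S-5S^3$ and $g=S-\frac52S^3+\frac{25}{24}S^5$. Put $\mathcal L_j=1-\partial_y^2-jS^2$. The identity $(S^n)''=n^2S^n-n(n+1)S^{n+2}$ gives
\[
\mathcal L_2S=0,\qquad\mathcal L_{12}\phi=0,\qquad\mathcal L_6S'=0,\qquad\mathcal L_6g=S\phi^2 .
\]
These three kernels are one-dimensional, so $\mathcal L_6$ is invertible on even functions. From $\int S^{n+2}=\frac n{n+1}\int S^n$ we find
\begin{equation}\label{int}
\int S^2=2,\qquad\int\phi^2=\frac{16}3,\qquad\int S^2\phi^2=\frac{32}{21},\qquad\int S\phi^2g=\frac{32}{297}.
\end{equation}
Define $\lambda^0,\ell^*\in\R^{12}$ by listing their nonzero entries:
\[
\lambda^0_1=-2,\quad\lambda^0_8=-12;\qquad
\ell^*_5=\tfrac{21}{32},\quad\ell^*_8=\tfrac{21}{32}\textstyle\int\phi^4,\quad\ell^*_9=-\tfrac74,\quad\ell^*_{12}=-1 .
\]

\begin{proposition}\label{Pprofile}
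There is an open neighborhood $\mathcal N$ of $\ell^*$ with the following property. For $\ell\in\mathcal N$, all sufficiently small $\mu>0$ (uniformly in $\ell$), and $F=F_{\lambda^0+\mu\ell}$, there are $b>0$ and a nonzero $Q\in H^1$ such that $Q=-R_bF(Q)$.
\end{proposition}

\begin{proof}
For $\beta\in\C$, the function $Q^0=(S,\beta\phi)$ solves \eqref{profile} with $b=0$ and $F=F_{\lambda^0}$. The linearized operator at $Q^0$ is
\[
\mathcal Lh=\big(\mathcal L_6\Re h_1+i\mathcal L_2\Im h_1,\ \mathcal L_{12}h_2-24\beta S\phi\Re h_1\big).
\]
We look for an even solution $Q=Q^0+\mu h$ with $b=\mu\alpha$. Write $\beta=\sqrt q\,e^{i\omega/2}$, and let $(\alpha,q,\omega)$ range over a small closed ball centered at $(1,1,\pi/2)$.

In the expansion of $F(Q^0+\mu h)$, every term except $\mu^3F(h)$ contains the exponentially decaying factor $Q^0$. We apply \eqref{R2} to those terms and \eqref{R1} to $\mu^3F(h)$. After division by $\mu$, the equation $Q+R_bF(Q)=0$ becomes the case $c_1=c_2=0$ of
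\begin{equation}\label{LS}
R_0\big(\mathcal Lh+(ic_1S,c_2\phi)\big)=R_0\big(\alpha\Lambda Q^0-F_\ell(Q^0)\big)+\mathcal E(h).
\end{equation}
On bounded subsets of $H^1$, both $\mathcal E$ and its Lipschitz constant are $O(\mu)$, locally uniformly in the parameters.

Impose the conditions $\int S\Im h_1=0$ and $\int\phi h_2=0$, and let $(c_1,c_2)\in\R\times\C$. The left side of \eqref{LS} is then an isomorphism onto the even functions in $H^1$: one solves successively for $\Re h_1$, for $(\Im h_1,c_1)$, and for $(h_2,c_2)$. By the contraction principle, \eqref{LS} has a solution $(h,c_1,c_2)$ for small $\mu$. It is continuous in $(\alpha,q,\omega,\ell)$ and differs by $O(\mu)$ from the solution with $\mathcal E=0$.

We compute the latter for $\ell=\ell^*$. The real part of the first component gives $\Re h_1=-\ell_5^*q\cos\omega\,g$. Pair the imaginary part of the first component with $S$, and the second component with $\phi$. By \eqref{int},
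\begin{align*}
2c_1&=\alpha-q\sin\omega,\\
\frac{16c_2}{3\beta}&=\Big(\frac83-\frac{56}{33}q\Big)\cos\omega+(q-1)\int\phi^4+\frac{8i}3(\alpha-\sin\omega).
\end{align*}
This map of $(\alpha,q,\omega)$ vanishes at $(1,1,\pi/2)$. Its Jacobian there is nonzero, because $\frac83\ne\frac{56}{33}$. By the Brouwer degree, the map $(c_1,c_2)$ obtained from \eqref{LS} has a zero nearby whenever $\ell$ is close to $\ell^*$ and $\mu$ is small.
\end{proof}

\subsection{Truncation}

\begin{proposition}\label{Ptrunc}
If $b>0$ and $0\ne Q\in H^1$ satisfies $Q=-R_bF(Q)$, then $\mathcal B_\infty\ne\emptyset$.
\end{proposition}

\begin{proof}
As a solution of the ODE \eqref{profile}, $Q$ is smooth. We first show that $Q\in H^k$ for every $k$. The tail $\tilde Q=(1-\chi(\cdot/R))Q$ satisfies $\tilde Q=-R_b(F(\tilde Q)+f)$ with $f\in C_c^\infty$, and $\|\tilde Q\|_{H^1}\to0$ as $R\to\infty$. For $m=\min(\langle\xi\rangle,n)^k$, we have $m(\xi_1+\xi_2+\xi_3)\le3^k\sum m(\xi_j)$. By \eqref{R1} and Young's inequality,
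\[
\|m\mathcal F\tilde Q\|_2\le C_kb^{-1}\big(\|\tilde Q\|_{H^1}^2\|m\mathcal F\tilde Q\|_2+\|f\|_{H^k}\big).
\]
Take $R$ large, absorb the first term, and let $n\to\infty$. This gives $Q\in H^k$.

Equation \eqref{profile} expresses $yQ'$ as a linear combination of $Q''$, $Q$ and $F(Q)$. Applying $y\partial_y$ repeatedly, we see that $(y\partial_y)^jQ\in H^k$ for all $j,k$. Therefore the solution \eqref{ss} satisfies $\|x^k\partial_x^ku^*\|_2\lesssim(1-t)^{-1/4}$. By the equation, $\|\partial_tu^*\|_{H^k(|x|>1)}\lesssim(1-t)^{-3/4}$, which is integrable. So $u^*$ is bounded in every $H^k(|x|>1)$, and by the equation so are all its time derivatives. Thus $u^*$ extends smoothly to $t=1$ in $|x|>1$.

In $|x|>1$, equation \eqref{NLS} determines a formal power series in $t-1$ with constant term $\chi u^*(1)$. Its coefficients depend locally on that term. Hence it agrees with the Taylor series of $\chi u^*$ outside $\{2\le|x|\le3\}$. By Borel's lemma, there is a smooth $\tilde u$, supported in this set, such that $\chi u^*+\tilde u$ solves \eqref{NLS} up to an error which is $O((1-t)^m)$ in $\Sch$ for all $m$.

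Lemma \ref{Lcorr}, with $n=1$, corrects this function to an exact solution on some interval $[t_0,1)$. After a time translation and a rescaling, that solution is admissible and has $\mathfrak m=\infty$.
\end{proof}

\section{Failure at the critical weight}\label{S6}

The scaling $u\mapsto\rho u(\rho^2t,\rho x)$ preserves $\|u_0\|_1$, $\||x|^{1/2}u_0\|_2$ and the values of $t^{1/2}\|u(t)\|_\infty$. As $\rho\to0$, it sends $\|u_0\|_{H^k}$ to zero. By \eqref{B}, Theorem \ref{T2} therefore reduces to $0\in\mathcal B_\infty$. Indeed, by \eqref{energy} an admissible solution with $\mathfrak m=\infty$ has lifespan $1$, and the local theory gives the lower bound on its $L^2$ norm. Likewise, Theorem \ref{T3} reduces to $0\in\mathcal B_\kappa$ for all finite $\kappa$.

\begin{proof}[Proof of Theorem \ref{T2}]
Start from $\lambda=\lambda^0+\mu\ell^*$ with small $\mu>0$, and put
\[
a_{12}=2+\lambda_8-\lambda_9<0,\qquad a_{32}=\lambda_5+\lambda_{12}<0 .
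\]
Replace the two zero entries $\lambda_6,\lambda_{10}$ by $\lambda_6=\mu^2a_{32}$ and $\lambda_{10}=\mu^2a_{12}$. For small $\mu$, the resulting $\lambda$ lies in the open set $\lambda^0+\mu\mathcal N$. On this set $\mathcal B_\infty\ne\emptyset$, by Propositions \ref{Pprofile} and \ref{Ptrunc}.

For this $\lambda$,
\[
\mathscr A=\begin{bmatrix}0&a_{12}&0\\ \lambda_5&0&-\lambda_9\\ \mu^2a_{32}&a_{32}&-\mu^2a_{12}\end{bmatrix}.
\]
Let $\Gamma={}^t(a_{12},0,a_{32})$, $e={}^t(0,1,0)$ and $k^2=\lambda_9a_{32}-\lambda_5a_{12}>0$. Then $\mathscr Ae=\Gamma$ and $\mathscr A\Gamma=-k^2e$. Since $a_{12}a_{32}>0$, condition (M) holds.

Put $\lambda'=\lambda_8-2\lambda_9$ and $d=-4-\lambda_8$, which are close to $-12$ and $8$. For $a=(1,iy)$ with $y>0$,
\[
L(a)=\begin{bmatrix}-4&2i\lambda_5y+2\lambda_6y^2\\ i\lambda'y+\lambda_{10}y^2&\lambda_8-i\lambda_{10}y+2\lambda_{12}y^2\end{bmatrix}.
\]
As $y\to0$, its eigenvalues are $L_{22}+O(y^2)$ and $-4+L_{12}L_{21}/(L_{11}-L_{22})+O(y^4)$. Their imaginary parts are
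\[
-\lambda_{10}y+O(y^2),\qquad\frac{2y^3}d\Big(\lambda_5\lambda_{10}\Big(1+\frac{\lambda'}d\Big)+\lambda_6\lambda'\Big)+O(y^4).
\]
We have $\lambda_5>0$, whereas $\lambda_6$, $\lambda_{10}$, $\lambda'$ and $1+\lambda'/d$ are negative. So both imaginary parts are positive for small $y$. Fix such an $a$.

Let $\mathcal O$ be the set of coefficients in $\lambda^0+\mu\mathcal N$ for which the spectrum of $L(a)$ lies in the open upper half-plane. It is open and contains $\lambda$. For coefficients in $\mathcal O$, we have $e^{i\sigma L(a)}\to0$ as $\sigma\to\infty$. Since $\mathcal B_\infty$ is nonempty and closed, Proposition \ref{Pgate} gives $0\in\mathcal B_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\mathcal G$ be the semigroup generated by the matrices $e^{i\sigma L(a)}$, $\sigma\ge0$, $a\in\C^N$. We claim that
\begin{equation}\label{contract}
\inf\{|Ge|:G\in\mathcal G,\ e\in\C^N,\ |e|=1\}=0 .
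\end{equation}
Otherwise $\mathcal G^{-1}$ is bounded. Taking determinants gives $\Im\operatorname{tr}L(a)\le0$ for all $a$. Since $L(\ol a)=\ol{L(a)}$, equality holds, and so $|\det G|=1$ on $\mathcal G$.

The closure of $\mathcal G^{-1}$ is then a compact subsemigroup of $GL_N(\C)$, hence a compact group. It preserves a positive Hermitian form $\mathscr H$. Differentiating at $\sigma=0$ shows that $\mathscr HL(a)$ is Hermitian. As $L(a)a=2F(a)$, we obtain (H0), a contradiction.

Now let $h=3\kappa\chi(\cdot/\rho)$ and $f=U(-1)h$. If $\rho$ is small, so is $\|h\|_2$. For every unit vector $e$, the solution with data $fe$ then exists on $[0,1]$, and $\|u(1)-he\|_2\lesssim\|h\|_2^3$. Hence $\|u(1)\|_{L^2(|x|\le3\rho)}\ge\frac12\|h\|_2$, which implies $\|u(1)\|_\infty>\kappa$.

Solve backward from $\chi(\cdot/R)u(1)$. For large $R$ this gives admissible solutions with $\mathfrak m>\kappa$. As $R\to\infty$, their initial data converge to $fe$ in $L^2$ and stay bounded in $H^{0,1}$. By \eqref{B}, $fe\in\mathcal B_\kappa$. Proposition \ref{Pgate} gives $f\,Ge\in\mathcal B_\kappa$ for all $G\in\mathcal G$ and all unit vectors $e$. By \eqref{contract}, $0\in\mathcal B_\kappa$.
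\end{proof}

\begin{thebibliography}{99}
\bibitem{BMR} Y. Bahri, Y. Martel and P. Rapha\"el, \emph{Self-similar blow-up profiles for slightly supercritical nonlinear Schr\"odinger equations}, Ann. Henri Poincar\'e 22 (2021).
\bibitem{BGOR} \'A. B\'enyi, K. Gr\"ochenig, K. Okoudjou and L. Rogers, \emph{Unimodular Fourier multipliers for modulation spaces}, J. Funct. Anal. 246 (2007).
\bibitem{BW} J. Bourgain and W. Wang, \emph{Construction of blowup solutions for the nonlinear Schr\"odinger equation with critical nonlinearity}, Ann. Scuola Norm. Sup. Pisa 25 (1997).
\bibitem{CDS} R. Carles, E. Dumas and C. Sparber, \emph{Multiphase weakly nonlinear geometric optics for Schr\"odinger equations}, SIAM J. Math. Anal. 42 (2010).
\bibitem{C} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes 10, 2003.
\bibitem{G} F. Genoud, \emph{Instability of an integrable nonlocal NLS}, C. R. Math. 355 (2017).
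\bibitem{HN} N. Hayashi and P. I. Naumkin, \emph{Asymptotics for large time of solutions to the nonlinear Schr\"odinger and Hartree equations}, Amer. J. Math. 120 (1998).
\bibitem{KS} S. Katayama and D. Sakoda, \emph{Asymptotic behavior for a class of derivative nonlinear Schr\"odinger systems}, Partial Differ. Equ. Appl. 1 (2020).
\bibitem{Ki} N. Kita, \emph{Existence of blowing-up solutions to some Schr\"odinger equations including nonlinear amplification with small initial data}, OCAMI preprint, 2020.
\bibitem{LS} C. Li and H. Sunagawa, \emph{On Schr\"odinger systems with cubic dissipative nonlinearities of derivative type}, Nonlinearity 29 (2016).
\bibitem{M} S. Masaki, \emph{Global existence and large-time behavior of solutions to cubic nonlinear Schr\"odinger systems without coercive conserved quantity}, arXiv:2412.00413.
\bibitem{MSU} S. Masaki, J. Segata and K. Uriya, \emph{Non-polynomial conserved quantities for ODE systems and its application to the long-time behavior of solutions to cubic NLS systems}, arXiv:2501.13398.
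\bibitem{MSU2} S. Masaki, J. Segata and K. Uriya, \emph{Small-data global existence and polynomial $L^2$ growth for an integrable cubic Schr\"odinger system}, arXiv:2612.12237.
\bibitem{Oz} T. Ozawa, \emph{Long range scattering for nonlinear Schr\"odinger equations in one space dimension}, Comm. Math. Phys. 139 (1991).
\bibitem{T} Y. Tsutsumi, \emph{$L^2$-solutions for nonlinear Schr\"odinger equations and nonlinear groups}, Funkcial. Ekvac. 30 (1987).
\end{thebibliography}
\end{document}
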